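\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\oomega}{\overline{\omega}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\oS}{\overline{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\tpi}{\tfrac{1}{2\pi\sqrt{-1}}}

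\begin{document}

\title[Cone series and toric arrangements]{Cone series and the cohomology algebra of toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of two theorems of Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria on the complement of a toric arrangement: the Orlik-Solomon-type presentation of its cohomology, and the realization of its integral cohomology ring as a ring of differential forms.

We write the generators as generating functions of the lattice points in simplicial cones. The product rule then follows from orthogonality of characters, and the circuit relation from comparing the two ends of a segment. One induction with residues gives a basis over $\Z$. There is no reduction to the unimodular case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Arnol'd \cite{Arnold}, Brieskorn \cite{Brieskorn} and Orlik and Solomon \cite{OS}, the cohomology of the complement of a complex hyperplane arrangement is a ring of logarithmic forms whose relations can be read from a matroid. The analogue for arrangements in a complex torus was proved by Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria \cite{CDDMP}. This paper gives a simpler proof of their result. We first describe the classical case, which serves as our model, and the proofs available in the toric case.

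\subsection{The case of hyperplanes}

For hyperplanes $\ker a_i$, the cohomology ring of the complement is generated by the forms $\tpi\dlog a_i$, with one relation for each circuit among the $a_i$. A standard proof has three steps (cf.\ \cite[Chapters 3 and 5]{OT}). One checks the relations on the forms. One uses them to rewrite every monomial in terms of no-broken-circuit monomials. Finally one shows, by deletion and restriction, that these monomials are a basis of the cohomology.

\subsection{The toric case}

An intersection of hypertori may be disconnected. Each of its components then needs a generator of its own, which in general is not a product of one-forms. De Concini and Procesi \cite{DCP} found the additive structure of the complex cohomology, and they found the ring structure for unimodular arrangements, where this difficulty is absent. Dupont \cite{Dupont} proved rational formality in general.

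The proof in \cite{CDDMP} proceeds by reduction to the unimodular case. The generators are defined on ``separating'' coverings and shown not to depend on the covering. Each subarrangement with a single circuit is lifted to a unimodular one, and the relation of \cite{DCP} is brought down by computing the multiplicities of the covering. The Leray filtration and the known description of its graded pieces conclude the argument.

A second proof is due to Bazzocchi, Pagaria and Pismataro \cite{BPP}, as part of a presentation of the integral cohomology of non-compact abelian arrangements. They obtain the unimodular relations in cohomology by pushing forward the Varchenko--Gel'fand relations, extend the additive results of \cite{LTY}, and reach the general case through the separating coverings of \cite{CDDMP}. More recently Bibby and Ramsey \cite{BR} described the Leray spectral sequence for complex abelian arrangements; in the toric case this yields an associated graded of the cohomology ring.

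\subsection{Results}

We carry out the three classical steps directly on an arbitrary toric arrangement. This is possible because of a formula for the generators. Let $W$ be a component of the intersection of the hypertori indexed by an independent set $A$. The generator attached to $W$ and $A$ is an invariant form multiplied by
\[
\sum_{\lambda} x_W^{-\lambda},
\]
where $\lambda$ runs over the lattice points in the cone spanned by $A$, and $x_W^\lambda$ is the character $\lambda$ rescaled to equal $1$ on $W$.

\begin{itemize}
\item All relations follow from two identities among these series (Lemmas~\ref{lem:product} and~\ref{lem:circuit}), which are proved by comparing coefficients.
\item The residue of a generator is a generator of the restricted arrangement. This gives a basis of the integral cohomology (Theorem~\ref{thm:basis}).
\item We deduce both main theorems of \cite{CDDMP}: the rational presentation, with the same generators and relations (Theorem~\ref{thm:rational}), and the isomorphism of the integral cohomology with a ring of forms (Theorem~\ref{thm:integral}). The latter comes with a presentation over $\Z$.
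\end{itemize}

The only substantial result we quote is Leray's residue sequence. We do not use the Orlik-Solomon theorem, the unimodular case, a spectral sequence, or prior knowledge of the Betti numbers. A covering appears once, to check that periods are integers.

What is offered as new is the proof, not the statements, and several ingredients have a history. The generators, the rational relations and the rewriting argument come from \cite{DCP,CDDMP}. Integral circuit relations of the shape we use are in \cite{BPP}. Deletion and restriction were applied to toric arrangements in \cite{DS,LTY,BPP}. The calculus of cone series, including the fact that a periodic series sums to zero, goes back to Brion and Lawrence (see \cite{BHS}), and weighting faces by powers of $2$ is familiar from Euler--Maclaurin formulas \cite{KSW}. Relations among the cones of a circuit underlie the Shintani cocycle \cite{Solomon,Hill}. Its link with logarithmic forms and Milnor symbols on tori is studied in \cite{LP,Xu1,Xu2}; see also \cite{BCG}. Among these works the closest is \cite{Xu2}, which identifies a complex of simplicial cones with the trace-fixed part of a Gersten complex of the torus.

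\subsection{Plan}

Section~\ref{s:definitions} fixes the notation and introduces the series and the forms. Section~\ref{s:identities} proves the two identities. In Section~\ref{s:basis} we construct the basis. Sections~\ref{s:rational} and~\ref{s:integral} contain the theorems over $\Q$ and over $\Z$.

\section{Definitions and notation}\label{s:definitions}

\subsection{Conventions}

Let $E=\{1,\dots,n\}$. For $A\subseteq E$ we put $A_{<j}=\{i\in A\mid i<j\}$, and we write $A\setminus j$ for $A\setminus\{j\}$. For disjoint $A,B\subseteq E$, let $\ell(A,B)$ be the number of pairs $(a,b)\in A\times B$ with $a>b$. Products of forms are exterior products, taken in increasing order of the indices. A closed form is \emph{integral} if its periods over integral cycles are integers, that is, if its class comes from integral cohomology.

\subsection{Toric arrangements}\label{ss:arrangements}

Let $T$ be a complex torus of dimension $d$. Its character lattice $\Lambda$ is written additively, and $e^\lambda$ is the function on $T$ given by $\lambda\in\Lambda$. A \emph{toric arrangement} $\A$ is a list of hypersurfaces
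\[
H_i=\{z_i=1\},\qquad z_i=b_i^{-1}e^{\chi_i}\qquad(i\in E),
\]
with $\chi_i\in\Lambda\setminus\{0\}$ and $b_i\in\C^*$. We allow repetitions and non-primitive characters, since both arise under restriction. The complement is $M=M(\A)=T\setminus\bigcup_iH_i$. The arrangement is \emph{essential} if the $\chi_i$ span $\Lambda\otimes\Q$.

For $A\subseteq E$ put
\[
H_A=\bigcap_{i\in A}H_i,\qquad
\Lambda_A=\sum_{i\in A}\Z\chi_i,\qquad
\Lambda^A=\Lambda\cap\Q\Lambda_A,\qquad
m(A)=[\Lambda^A:\Lambda_A].
\]
Since $\Lambda/\Lambda^A$ is free, the connected components $W$ of $H_A$ correspond bijectively to the homomorphisms $\phi_W\colon\Lambda^A\to\C^*$ with $\phi_W(\chi_i)=b_i$ for $i\in A$. Namely, $W$ is the set where all the functions
\[
x_W^\lambda:=e^\lambda/\phi_W(\lambda)\qquad(\lambda\in\Lambda^A)
\]
equal $1$. For $I\subseteq A$ we denote by $W_I$ the component of $H_I$ containing $W$. Then $x_{W_I}^\lambda=x_W^\lambda$ for $\lambda\in\Lambda^I$, and $x_W^{\chi_i}=z_i$ for $i\in A$.

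\subsection{Independent sets and circuits}\label{ss:circuits}

A set $A\subseteq E$ is \emph{independent} if the $\chi_i$, $i\in A$, are linearly independent. An \emph{independent pair} $(W,A)$ consists of such a set and a component $W$ of $H_A$.

\begin{definition}\label{def:nbc}
An independent pair $(W,A)$ is an \emph{nbc pair} (no broken circuit) if there is no $j\in E\setminus A$ such that $W\subseteq H_j$ and $\chi_j$ lies in the $\Q$-span of $\{\chi_i\mid i\in A,\ i>j\}$.
\end{definition}

A set $X\subseteq E$ has \emph{nullity one} if its characters span a space of dimension $|X|-1$. They then satisfy a linear relation $\sum_{i\in X}n_i\chi_i=0$, unique up to a scalar, which we fix. Its support $C$ is the circuit of $X$. We put
\[
F=X\setminus C,\qquad c_i=\operatorname{sgn}n_i,\qquad C^\pm=\{i\in C\mid c_i=\pm1\},\qquad c_D=\prod_{i\in D}c_i
\]
for $i\in C$ and $D\subseteq C$. The set $X\setminus D$ is independent whenever $\emptyset\neq D\subseteq C$.

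\subsection{Invariant forms}

Set $\psi_\lambda=\tpi\dlog e^\lambda$. The map $\lambda\mapsto\psi_\lambda$ identifies $\ext\Lambda$ with a ring of invariant forms, and with $H^*(T;\Z)$. We write $\psi_i=\psi_{\chi_i}$ and $\psi_A=\prod_{i\in A}\psi_i$. For independent $A$, the form
\[
\nu_A:=\psi_A/m(A)
\]
generates the infinite cyclic group $\ext^{|A|}\Lambda^A$.

\begin{lemma}\label{lem:cramer}
If $X$ has nullity one, then $\nu_X:=(-1)^{|X_{<j}|}c_j\,\nu_{X\setminus j}$ is the same for all $j\in C$.
\end{lemma}

\begin{proof}
Let $i<j$ be in $C$. Multiplying $\sum_kn_k\psi_k=0$ by $\psi_{X\setminus\{i,j\}}$ gives
\[
(-1)^{|X_{<i}|}n_i\,\psi_{X\setminus j}=(-1)^{|X_{<j}|}n_j\,\psi_{X\setminus i}.
\]
So the expressions for $i$ and $j$ differ by a positive factor. Both generate $\ext^{|X|-1}\Lambda^X$, hence they are equal.
\end{proof}

\subsection{Cone series and logarithmic forms}

Let $(W,A)$ be an independent pair. In $\Lambda\otimes\R$ consider the cone and the half-open parallelepiped
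\[
K_A=\sum_{i\in A}\R_{\geq0}\,\chi_i,\qquad \Pi_A=\sum_{i\in A}[0,1)\,\chi_i .
\]
For $\lambda=\sum_{i\in A}t_i\chi_i$ in $K_A$, let $s_A(\lambda)$ be the number of nonzero $t_i$.

\begin{definition}
For $q\in\{1,2\}$ we define the formal series
\[
S^{(q)}_{W,A}:=\sum_{\lambda\in K_A\cap\Lambda}q^{s_A(\lambda)}\,x_W^{-\lambda},
\]
and we abbreviate $S_{W,A}=S^{(1)}_{W,A}$ and $\oS_{W,A}=S^{(2)}_{W,A}$. We also define the Laurent polynomial
\[
\delta_{W,A}:=\frac1{m(A)}\sum_{\lambda\in\Pi_A\cap\Lambda}x_W^{-\lambda}.
\]
This is an average, since $\Pi_A\cap\Lambda$ is a set of representatives for $\Lambda^A/\Lambda_A$.
\end{definition}

Formal series can be multiplied by Laurent polynomials, and we have
\begin{align}
\prod_{i\in A}(1-z_i^{-1})\cdot S_{W,A}&=m(A)\,\delta_{W,A},\label{eq:rational}\\
2^{|A|}S_{W,A}&=\sum_{I\subseteq A}\oS_{W_I,I}.\label{eq:faces}
\end{align}
The first equality holds because each point of $K_A\cap\Lambda$ is uniquely a point of $\Pi_A\cap\Lambda$ plus a nonnegative integer combination of the $\chi_i$. The second holds because $\lambda\in K_A$ lies in exactly $2^{|A|-s_A(\lambda)}$ of the faces $K_I$.

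By \eqref{eq:rational}, \eqref{eq:faces} and induction on $|A|$, the product $\prod_{i\in A}(1-z_i^{-1})\cdot S^{(q)}_{W,A}$ is a Laurent polynomial for both values of $q$. Dividing it by $\prod_{i\in A}(1-z_i^{-1})$ gives a rational function regular on $M$, which we also denote by $S^{(q)}_{W,A}$. The series converges absolutely to this function on the nonempty open set $\{|z_i|>1\text{ for }i\in A\}$.

\begin{definition}
For an independent pair $(W,A)$ we set
\[
\omega_{W,A}:=S_{W,A}\,\nu_A,\qquad \oomega_{W,A}:=\oS_{W,A}\,\nu_A.
\]
If $B$ is disjoint from $A$ and $A\cup B$ is independent, we set
\[
\oeta_{W,A,B}:=(-1)^{\ell(A,B)}\,\oomega_{W,A}\,\psi_B=\frac{\oS_{W,A}}{m(A)}\,\psi_{A\cup B}.
\]
\end{definition}

Since $\psi_\lambda\nu_A=0$ for $\lambda\in\Lambda^A$, we have
\begin{equation}\label{eq:kill}
\psi_\lambda\,\omega_{W,A}=\psi_\lambda\,\oomega_{W,A}=0\qquad(\lambda\in\Lambda^A).
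\end{equation}
The differential of $S^{(q)}_{W,A}$ is a combination of these $\psi_\lambda$, so all the forms just defined are closed. Put $\omega_i:=\tpi\dlog(1-z_i)=\psi_i/(1-z_i^{-1})$. Then \eqref{eq:rational} gives
\begin{equation}\label{eq:delta}
\omega_{W,A}=\delta_{W,A}\prod_{i\in A}\omega_i .
\end{equation}

\begin{proposition}\label{prop:integral}
The forms $\omega_{W,A}$ are integral on $M$.
\end{proposition}

\begin{proof}
Take the origin of $T$ on $W$, so that $x_W^\lambda=e^\lambda$. Let $N=m(A)$ and write $\Lambda=\Lambda^A\oplus\Gamma$. The lattice $\Lambda'=\frac1N\Lambda_A\oplus\Gamma$ contains $\Lambda$ with index $N^{|A|}/m(A)$. Let $f\colon U\to T$ be the corresponding isogeny, and put $w_i=e^{\chi_i/N}$. On $f^{-1}(M)$ the form
\[
\theta:=\prod_{i\in A}\tpi\dlog(1-w_i)=\frac{\psi_A}{N^{|A|}}\sum_{\lambda\in K_A\cap\Lambda'}e^{-\lambda}
\]
is a product of integral one-forms; the expansion is valid where all $|w_i|>1$. Summing over the deck group kills the terms with $\lambda\notin\Lambda$ and multiplies the others by $N^{|A|}/m(A)$. The result is $f^*\omega_{W,A}$. Hence the period of $\omega_{W,A}$ over a cycle is the period of $\theta$ over its preimage, which is an integer.
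\end{proof}

\begin{remark}\label{rem:same}
Replace each factor $\tpi\dlog(1-w_i)$ of $\theta$ by $\tpi\dlog\big((1-w_i)^2/w_i\big)$. Since $2/(1-w^{-1})-1=1+2w^{-1}+2w^{-2}+\cdots$, the sum over the deck group becomes $f^*\oomega_{W,A}$. The map $f$ is the separating covering constructed in \cite[\S5]{CDDMP}, and these two sums are the forms defined there. So our $\omega_{W,A}$, $\oomega_{W,A}$ and $\oeta_{W,A,B}$ coincide with those of \cite{CDDMP}. This remark is needed only to compare statements.
\end{remark}

\begin{example}\label{ex:running}
We borrow the running example of \cite{CDDMP}. In $(\C^*)^2$, with coordinates $u,v$, let $z_1=u^3v$, $z_2=v$ and $z_3=u$. The intersection $H_1\cap H_2$ consists of three points, among them $p=(1,1)$. The lattice points of $\Pi_{\{1,2\}}$ are $(0,0)$, $(1,1)$ and $(2,1)$, so
\[
\omega_{p,\{1,2\}}=\tfrac13\left(1+u^{-1}v^{-1}+u^{-2}v^{-1}\right)\omega_1\omega_2.
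\]
\end{example}

\section{Two formal identities}\label{s:identities}

The first identity governs products.

\begin{lemma}\label{lem:product}
Let $(W,A)$ and $(W',A')$ be independent pairs, with $A\cap A'=\emptyset$ and $A\cup A'$ independent. For $q\in\{1,2\}$,
\[
\frac{S^{(q)}_{W,A}}{m(A)}\cdot\frac{S^{(q)}_{W',A'}}{m(A')}
=\sum_{L\in\pi_0(W\cap W')}\frac{S^{(q)}_{L,A\cup A'}}{m(A\cup A')}.
\]
\end{lemma}

\begin{proof}
The sublattice $\Lambda^A\oplus\Lambda^{A'}$ of $\Lambda^{A\cup A'}$ has index $r=m(A\cup A')/(m(A)m(A'))$. The homomorphisms $\phi_L$ are the $r$ extensions of $\phi_W\oplus\phi_{W'}$ to $\Lambda^{A\cup A'}$. By orthogonality of the characters of the finite quotient, for $\mu\in\Lambda^{A\cup A'}$ we have
\[
\sum_Lx_L^{-\mu}=
\begin{cases}
r\,x_W^{-\lambda}x_{W'}^{-\lambda'}&\text{if }\mu=\lambda+\lambda'\text{ with }\lambda\in\Lambda^A,\ \lambda'\in\Lambda^{A'},\\
0&\text{otherwise.}
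\end{cases}
\]
In the first case, $\mu\in K_{A\cup A'}$ if and only if $\lambda\in K_A$ and $\lambda'\in K_{A'}$, and then $s_{A\cup A'}(\mu)=s_A(\lambda)+s_{A'}(\lambda')$. Summing over $\mu$ gives the identity on the open set where $|z_i|>1$ for all $i\in A\cup A'$, hence everywhere.
\end{proof}

The second identity governs circuits. We use the notation of \S\ref{ss:circuits}.

\begin{lemma}\label{lem:circuit}
Let $X$ have nullity one and let $L$ be a component of $H_X$. For $\emptyset\neq D\subseteq C$ write $S^{(q)}[D]$ for $S^{(q)}_{W,X\setminus D}$, where $W=L_{X\setminus D}$. Then, as rational functions,
\begin{gather}
\sum_{\emptyset\neq D\subseteq C^+}(-1)^{|D|}S[D]=\sum_{\emptyset\neq D\subseteq C^-}(-1)^{|D|}S[D],\label{eq:circuit1}\\
\sum_{D\subseteq C,\ |D|\text{ odd}}c_D\,\oS[D]=0.\label{eq:circuit2}
\end{gather}
\end{lemma}

\begin{proof}
Both assertions say that a sum $\Sigma=\sum_D\gamma(D)S^{(q)}[D]$ vanishes. For $q=1$ we take $\gamma(D)=\pm(-1)^{|D|-1}$ if $\emptyset\ne D\subseteq C^\pm$. For $q=2$ we take $\gamma(D)=c_D$ if $|D|$ is odd. All other $\gamma(D)$ are zero. For $Z\subseteq C$, let $\epsilon^\pm(Z)$ be $1$ if $Z$ meets $C^\pm$ and $0$ otherwise. In both cases
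\begin{equation}\label{eq:gamma}
\sum_{D\subseteq Z}\gamma(D)=q^{|Z|-1}\big(\epsilon^+(Z)-\epsilon^-(Z)\big).
\end{equation}
For $q=1$ this is the binomial theorem. For $q=2$ it holds because the left side equals $\frac12\big(\prod_{i\in Z}(1+c_i)-\prod_{i\in Z}(1-c_i)\big)$.

Regard $\Sigma$ as a formal series $\sum_{\lambda\in\Lambda^X}a(\lambda)x_L^{-\lambda}$, and fix $\lambda$. The solutions $t\in\R^X$ of $\sum_it_i\chi_i=\lambda$ form a line, which we orient by the vector $(n_i)$. The coordinates $t_i$ with $i\in F$ are constant on this line. Let $J$ be the closed interval of solutions with all $t_i\geq0$, and for $t\in J$ put $Z(t)=\{i\in C\mid t_i=0\}$.

For $\emptyset\neq D\subseteq C$, we have $\lambda\in K_{X\setminus D}$ exactly when $D\subseteq Z(t)$ for some $t\in J$. This $t$ is then unique, and $s_{X\setminus D}(\lambda)=|\supp t|$. By \eqref{eq:gamma},
\[
a(\lambda)=\sum_{t\in J}q^{|\supp t|}\sum_{D\subseteq Z(t)}\gamma(D)
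=\kappa\sum_{t\in J}\big(\epsilon^+(Z(t))-\epsilon^-(Z(t))\big),
\]
where $\kappa=q^{|C|-1+|F\cap\supp t|}$ depends only on the coordinates indexed by $F$. Now $Z(t)$ meets $C^+$ exactly when $t$ is the first point of $J$, and it meets $C^-$ exactly when $t$ is the last point.

If $C^+$ and $C^-$ are both nonempty, then $J$ is compact. It is either empty or has one first and one last point, possibly equal. So $a(\lambda)=0$.

If $C=C^\pm$, then $J$ is a half-line when $t_i\geq0$ for all $i\in F$, and is empty otherwise. Accordingly $a(\lambda)=\pm\kappa$ or $a(\lambda)=0$. Thus $a(\lambda)$ depends only on the coordinates indexed by $F$, which do not change when we add $\chi_j$ to $\lambda$, for $j\in C$. Hence $(1-z_j^{-1})\Sigma=0$.

In either case the formal series $\Sigma$ is killed by $P=\prod_{i\in X}(1-z_i^{-1})$. Each $P\cdot S^{(q)}[D]$ is a Laurent polynomial, so dividing by $P$ gives the identity of rational functions.
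\end{proof}

\begin{example}\label{ex:second}
In Example~\ref{ex:running} we have $-\chi_1+\chi_2+3\chi_3=0$. The ray through $\chi_1$ cuts the quadrant $K_{\{2,3\}}$ into two cones. For $L=p$, the two identities are
\[
S_{p,\{2,3\}}=S_{p,\{1,2\}}+S_{p,\{1,3\}}-S_{H_1,\{1\}},\qquad
\oS_{p,\{2,3\}}=\oS_{p,\{1,2\}}+\oS_{p,\{1,3\}}-1 .
\]
\end{example}

\section{Residues and a basis}\label{s:basis}

We recall Leray's residue sequence (\cite{Leray}; see also \cite[Chapter III]{Pham}). Let $h$ be a holomorphic function on a complex manifold $M'$, with $dh\neq0$ along $M''=\{h=0\}$. There is an exact sequence
\begin{equation}\label{eq:gysin}
\cdots\to H^k(M';\Z)\to H^k(M'\setminus M'';\Z)\xrightarrow{\ \res\ }H^{k-1}(M'';\Z)\to H^{k+1}(M';\Z)\to\cdots
\end{equation}
If $\beta$ is a holomorphic form on $M'$ and $\beta\wedge\tpi\dlog h$ is closed, then with complex coefficients $\res$ sends its class to $\pm[\beta|_{M''}]$. The sign depends only on the degree.

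For each independent set $A$, choose a set $\B_A$ of homogeneous elements of $\ext\Lambda$ that projects bijectively to a basis of $\ext(\Lambda/\Lambda^A)$.

\begin{theorem}\label{thm:basis}
The group $H^*(M;\Z)$ is free, so it embeds in $H^*(M;\C)$. The classes of the forms
\[
\alpha\,\omega_{W,A},\qquad (W,A)\text{ an nbc pair},\quad\alpha\in\B_A,
\]
are a basis of it.
\end{theorem}

\begin{proof}
We use induction on $n$, for all tori and all choices of the $\B_A$. The case $n=0$ is the equality $H^*(T;\Z)=\ext\Lambda$.

For $n>0$, let $\A'=(H_1,\dots,H_{n-1})$ and $M'=M(\A')$, and apply \eqref{eq:gysin} with $h=1-z_n$. Then $M''=M'\cap H_n$ and $M'\setminus M''=M$. Write $\chi_n=k\chi$ with $\chi$ primitive and $k\geq1$. Each component $H$ of $H_n$ is, after a choice of origin, a torus with character lattice $\Lambda/\Z\chi$. Call $H$ \emph{new} if it lies in no $H_j$ with $j<n$. In that case the nonempty intersections $H_j\cap H$, $j<n$, form a toric arrangement $\A^H$ in $H$, and
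\[
M''=\bigsqcup_{H\text{ new}}M(\A^H).
\]

The nbc pairs of $\A$ with $n\notin A$ are exactly the nbc pairs of $\A'$, because the index $j=n$ cannot violate Definition~\ref{def:nbc}. If $(W,A)$ is an nbc pair with $n\in A$, the component $H$ of $H_n$ containing $W$ is new, since any $j<n$ with $H\subseteq H_j$ would violate the definition. For $n\in A$, both independence and the span condition can be tested modulo $\chi_n$. So $(W,A)\mapsto(W,A\setminus n)$ is a bijection from the nbc pairs with $n\in A$ to the nbc pairs of all the $\A^H$. Moreover, the restriction of $\B_A$ to $H$ is an admissible choice of $\B_{A\setminus n}$ for $\A^H$.

Let $(W,A)$ be an nbc pair with $n\in A$, and let $H$ be a new component. We claim that
\begin{equation}\label{eq:restriction}
\delta_{W,A}|_H=
\begin{cases}
\delta^H_{W,A\setminus n}&\text{if }W\subseteq H,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
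where the superscript refers to $\A^H$. Indeed, the projection $\Lambda\to\Lambda/\Z\chi$ maps $\Pi_A\cap\Lambda$ onto the set of lattice points of the parallelepiped spanned by the images of the $\chi_i$, $i\in A\setminus n$. Each fibre has the form $\{\lambda,\lambda+\chi,\dots,\lambda+(k-1)\chi\}$. On $H$ the function $x_W^\chi$ is a constant $k$-th root of unity, equal to $1$ exactly when $W\subseteq H$. So the average of $x_W^{-\mu}|_H$ over the points $\mu$ of this fibre is $x_W^{-\lambda}|_H$ if $W\subseteq H$, and $0$ otherwise. This proves \eqref{eq:restriction}.

By \eqref{eq:delta} we have $\alpha\,\omega_{W,A}=\beta\,\omega_n$, where $\beta=\alpha\,\delta_{W,A}\prod_{i\in A\setminus n}\omega_i$ is holomorphic on $M'$. By \eqref{eq:restriction}, the residue of this form is $\pm\,\alpha|_H\,\omega^H_{W,A\setminus n}$ on the component $M(\A^H)$ with $W\subseteq H$, and zero on the others.

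Using Proposition~\ref{prop:integral}, lift the classes $[\alpha\,\omega_{W,A}]$ with $n\in A$ to $H^*(M;\Z)$. By induction $H^*(M'';\Z)$ is free, so the residues of the lifts can be computed over $\C$, and they are a basis of $H^*(M'';\Z)$. In particular $\res$ is onto in every degree, and \eqref{eq:gysin} gives an exact sequence
\[
0\to H^*(M';\Z)\to H^*(M;\Z)\to H^{*-1}(M'';\Z)\to0.
\]
By induction the forms with $n\notin A$ give a basis of $H^*(M';\Z)$. The theorem follows.
\end{proof}

The algebraic counterpart is the usual rewriting of broken circuits. We state it for modules, so that it serves for both presentations.

\begin{lemma}\label{lem:span}
Let $\Bbbk$ be $\Z$ or $\Q$. Let $V$ be a module over $\ext\Lambda\otimes\Bbbk$, generated by elements $v_{W,A}$ indexed by the independent pairs. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\psi_\lambda v_{W,A}=0$ for $\lambda\in\Lambda^A$.
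\item If $X$ has nullity one, $L$ is a component of $H_X$ and $j=\min C$, then $v_{L,X\setminus j}$ lies in the submodule generated by the elements $v_{W,X\setminus D}$ with $\emptyset\neq D\subseteq C$ and $D\neq\{j\}$.
\end{enumerate}
Then $V$ is spanned over $\Bbbk$ by the elements $\alpha\,v_{W,A}$ with $(W,A)$ an nbc pair and $\alpha\in\B_A$.
\end{lemma}

\begin{proof}
Suppose that $(W,A)$ is not nbc, and let $j$ violate Definition~\ref{def:nbc}. Then $X=A\cup\{j\}$ has nullity one, $j=\min C$, and $W$ is a component of $H_X$. Every set $D$ in (ii) contains an element larger than $j$, so the sum of the elements of $X\setminus D$ is smaller than that of $A$. By induction on this sum, the $v_{W,A}$ indexed by nbc pairs generate $V$. By (i), the action on $v_{W,A}$ factors through $\ext(\Lambda/\Lambda^A)\otimes\Bbbk$, which is spanned by the image of $\B_A$.
\end{proof}

\section{Rational cohomology}\label{s:rational}

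We can now prove the presentation of \cite[\S6]{CDDMP}.

\begin{theorem}\label{thm:rational}
Let $\A$ be essential. Let $\E$ be the $\Q$-algebra with a generator $e_{W,A;B}$ of degree $|A|+|B|$ for each independent pair $(W,A)$ and each set $B\subseteq E\setminus A$ with $A\cup B$ independent. Its unit is $e_{T,\emptyset;\emptyset}$, and its relations are the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $A,B,A',B'$ are pairwise disjoint with independent union, then
\[
e_{W,A;B}\,e_{W',A';B'}=(-1)^{\ell(A\cup B,A'\cup B')}\sum_{L\in\pi_0(W\cap W')}e_{L,A\cup A';B\cup B'}.
\]
Otherwise this product is zero.
\item If $\sum_{i\in E}k_i\chi_i=0$ with $k_i\in\Z$, then $\sum_{i\in E}k_i\,e_{T,\emptyset;\{i\}}=0$.
\item If $X$ has nullity one and $L$ is a component of $H_X$, then
\[
\sum_{j\in C}\ \sum_{\substack{B\subseteq C\setminus j\\ |B|\text{ even}}}(-1)^{|A_{<j}|}\,c_B\,\frac{m(A)}{m(A\cup B)}\,e_{L_A,A;B}=0,
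\qquad\text{where }A=X\setminus(B\cup\{j\}).
\]
\end{enumerate}
The forms $\oeta_{W,A,B}$ satisfy these relations, and $e_{W,A;B}\mapsto[\oeta_{W,A,B}]$ defines an isomorphism $\E\to H^*(M;\Q)$.
\end{theorem}

\begin{proof}
Recall that $\oeta_{W,A,B}=\oS_{W,A}\,\psi_{A\cup B}/m(A)$. If the sets in (R1) overlap or have dependent union, then $\psi_{A\cup B}\psi_{A'\cup B'}=0$. In the other case (R1) is Lemma~\ref{lem:product} multiplied by $\psi_{A\cup B}\psi_{A'\cup B'}$. Relation (R2) holds because $\oeta_{T,\emptyset,\{i\}}=\psi_i$.

For (R3) put $D=B\cup\{j\}$. By Lemma~\ref{lem:cramer}, the term indexed by $(j,B)$ becomes
\[
(-1)^{|A_{<j}|}c_B\,\oS[D]\,\nu_{X\setminus j}=(-1)^{|D_{<j}|}c_D\,\oS[D]\,\nu_X .
\]
Since $|D|$ is odd, $\sum_{j\in D}(-1)^{|D_{<j}|}=1$. So (R3) is \eqref{eq:circuit2} multiplied by $\nu_X$. We obtain a ring homomorphism $\Phi\colon\E\to H^*(M;\C)$.

By (R1) the elements $e_{T,\emptyset;\{i\}}$ anticommute. By (R2), and because $\A$ is essential, $\psi_i\mapsto e_{T,\emptyset;\{i\}}$ makes $\E$ a module over $\ext\Lambda\otimes\Q$, and $\Phi$ is a map of modules. By (R1) again, $e_{W,A;B}=\pm\psi_B\,e_{W,A;\emptyset}$, and the elements $v_{W,A}=e_{W,A;\emptyset}$ generate this module.

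Multiplying \eqref{eq:faces} by $\nu_A$ gives
\[
2^{|A|}\omega_{W,A}=\oomega_{W,A}+\sum_{I\subsetneq A}\frac{m(I)}{m(A)}\,\oeta_{W_I,I,A\setminus I}.
\]
By induction on $|A|$, the forms $\omega_{W,A}$ and the forms $\oomega_{W,A}$ generate the same module over $\ext\Lambda\otimes\Q$. By Proposition~\ref{prop:integral} and Theorem~\ref{thm:basis}, the image of $\Phi$ is therefore $H^*(M;\Q)$.

Finally, the $v_{W,A}$ satisfy condition (i) of Lemma~\ref{lem:span} by (R1). They satisfy (ii) by (R3), in which the term with $j=\min C$ and $B=\emptyset$ is $\pm v_{L,X\setminus j}$. Comparing Lemma~\ref{lem:span} with Theorem~\ref{thm:basis} gives $\dim\E\leq\dim H^*(M;\Q)$. Hence $\Phi$ is also injective.
\end{proof}

\begin{remark}
In \cite{CDDMP} this presentation is combined with a result of Pagaria \cite{Pagaria} on the signs $c_i$ to conclude that the poset of layers determines $H^*(M;\Q)$. That deduction uses only the statement of Theorem~\ref{thm:rational}, and we do not repeat it.
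\end{remark}

\section{Integral cohomology}\label{s:integral}

Let $R$ be the ring of closed forms on $M$ generated by $\ext\Lambda$ and the forms $\omega_{W,A}$. This is the ring of \cite[\S7]{CDDMP}.

Let $X$ have nullity one and let $\emptyset\neq D\subseteq C$. Since $\Lambda^{X\setminus D}$ is a direct summand of $\Lambda^X$, we can fix $\tau_{X,D}\in\ext^{|D|-1}\Lambda^X$ with
\[
\tau_{X,D}\,\nu_{X\setminus D}=\nu_X.
\]
If $|D|=1$, then $\tau_{X,D}=\pm1$.

\begin{definition}
Let $\E_\Z$ be the graded-commutative $\ext\Lambda$-algebra with a generator $e_{W,A}$ of degree $|A|$ for each independent pair, with $e_{T,\emptyset}=1$, and with the following relations.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $\psi_\lambda\,e_{W,A}=0$ for $\lambda\in\Lambda^A$.
\item If $A$ and $A'$ are disjoint with independent union, then
\[
e_{W,A}\,e_{W',A'}=(-1)^{\ell(A,A')}\sum_{L\in\pi_0(W\cap W')}e_{L,A\cup A'}.
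\]
Otherwise this product is zero.
\item If $X$ has nullity one and $L$ is a component of $H_X$, then
\[
\sum_{\emptyset\neq D\subseteq C^+}(-1)^{|D|}\tau_{X,D}\,e_{L_{X\setminus D},X\setminus D}
=\sum_{\emptyset\neq D\subseteq C^-}(-1)^{|D|}\tau_{X,D}\,e_{L_{X\setminus D},X\setminus D}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:integral}
For every toric arrangement $\A$, the assignments $e_{W,A}\mapsto\omega_{W,A}\mapsto[\omega_{W,A}]$ define isomorphisms of $\ext\Lambda$-algebras
\[
\E_\Z\xrightarrow{\ \simeq\ }R\xrightarrow{\ \simeq\ }H^*(M;\Z).
\]
In particular, $M$ is formal.
\end{theorem}

\begin{proof}
The forms $\omega_{W,A}$ satisfy (Z1) by \eqref{eq:kill}. They satisfy (Z2) by Lemma~\ref{lem:product} multiplied by $\psi_A\psi_{A'}$, which vanishes in the remaining case. They satisfy (Z3) by \eqref{eq:circuit1} multiplied by $\nu_X$. So the first map is well defined, and it is onto by the definition of $R$. The second map is well defined by Proposition~\ref{prop:integral} and because $H^*(M;\Z)$ is free.

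By (Z2) the $e_{W,A}$ generate $\E_\Z$ as a module. Conditions (i) and (ii) of Lemma~\ref{lem:span} follow from (Z1) and (Z3). The spanning set provided by that lemma is sent to the basis of Theorem~\ref{thm:basis}. Hence the composite map is bijective, and so are both maps.

It follows that $R\otimes\C$, with zero differential, maps quasi-isomorphically to the de Rham algebra of $M$. Thus $M$ is formal over $\C$, and therefore over $\Q$ \cite[Theorem 12.1]{Sullivan}.
\end{proof}

The isomorphism $R\simeq H^*(M;\Z)$ is the statement called formality over $\Z$ in \cite{CDDMP}.

\begin{example}
In Example~\ref{ex:running}, take $X=E$. Then $\nu_X=\nu_{\{1,2\}}=-\nu_{\{1,3\}}=-\nu_{\{2,3\}}=\psi_3\psi_1$. Multiplying the first identity of Example~\ref{ex:second} by $\nu_X$ gives
\[
\omega_{p,\{1,2\}}-\omega_1\omega_3+\omega_2\omega_3=\psi_3\,\omega_1 .
\]
This agrees with the integral relation listed for this arrangement in \cite[\S7]{CDDMP}.
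\end{example}

\end{document}
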